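# An action principle for covariant interacting fractons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exactly gauge-invariant, Lorentz-invariant actions for self-interacting covariant fractons in which the scalar gauge symmetry is nontrivially deformed. The first needs only one symmetric tensor field and exists on every Ricci-flat spacetime. The second has a non-Abelian gauge algebra and an indefinite colour metric. We then prove that, for a positive colour metric and any number of fields and derivatives, the first theory realises the only possible leading deformation of the gauge symmetry.

## 1 Introduction and summary

Fractons are excitations that cannot move in isolation. In their simplest field-theoretic description, motion is forbidden by the conservation of dipole moment, which follows from the Gauss law of a symmetric tensor gauge field [1, 2]. The relativistic version is the covariant fracton model [3, 4], a free theory invariant under

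$$\delta_\lambda A_{\mu\nu}=\partial_\mu\partial_\nu\lambda. \tag{1}$$

Powers of its field strength can always be added to the action. The harder question is whether there are interactions that deform (1) itself, as those of Yang–Mills theory and gravity deform their linear gauge symmetries.

Bertolini and Kim [5] proposed a nonlinear field equation based on the Frölicher–Nijenhuis bracket. It is restricted to flat space and to one value of the free coupling, and it comes without an action (see also [6]). Afxonidis, Caddeo, Hoyos and Musso [7] excluded two-derivative cubic self-couplings invariant under (1), and left field-dependent transformations open. Nonlinear completions by area- or volume-preserving diffeomorphisms are known in nonrelativistic settings [8].

The closest relativistic results concern partially massless spin-two fields in (anti-)de Sitter space, which also have a scalar gauge parameter. There, two-derivative self-interactions of one field and Yang–Mills-type algebras are excluded [9, 10]. The exact two-derivative theory of Boulanger, Deffayet, Garcia-Saenz and Traina [11] is Abelian and needs four dimensions, several fields and an indefinite colour metric.

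We obtain three results in every dimension $d\ge4$. They hold for every two-derivative free action whose gauge symmetry is exactly (1).

1. There is a cubic action, with one auxiliary vector, that is exactly invariant under a nontrivial deformation of (1). It exists for a single fracton field and on every Ricci-flat background (Theorem 1).
2. Every metric Lie algebra gives a Yang–Mills-like cubic vertex. For two-step nilpotent algebras, this is already an exact non-Abelian theory (Theorem 2).
3. For a positive colour metric, the cubic vertex of Theorem 1 is the only unobstructed one that deforms the gauge symmetry. If it is absent, the gauge symmetry is undeformed to all orders (Theorem 3). No bound on the number of derivatives is assumed.

Theorem 3 concerns formal power series in the fields, and in $d=4$ it assumes parity invariance. We make no claim about positivity of the energy or about the quantum theory.

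## 2 Mathematical background

We use the antifield approach to deformations [12, 13] and one lemma from commutative algebra. Symmetrisations have unit weight.

### 2.1 Deformations of gauge theories

Let $S_0$ be a quadratic action for fields $A^a_{\mu\nu}$, $a=1,\dots,N$, invariant under (1), and let $E=\delta S_0/\delta A$. Introduce ghosts $C$ and antifields $A^*,C^*$ of antifield numbers one and two. The free master action is

$$\Sigma_2=S_0+\int A^*\cdot\partial\partial C .$$

It generates the differential $s=\delta+\gamma$, where, up to signs, $\gamma A=\partial\partial C$, $\delta A^*=E$ and $\delta C^*=\partial_\mu\partial_\nu A^{*\mu\nu}$.

A *deformation* is a solution $\Sigma=\Sigma_2+\Sigma_3+\cdots$ of $(\Sigma,\Sigma)=0$ with ghost number zero. Each $\Sigma_n$ is a Poincaré-invariant local functional of degree $n$, with finitely many derivatives. Two deformations are *equivalent* if they are related by a local canonical transformation that is the identity at linear order. Such transformations shift $\Sigma_n$ by an arbitrary $s$-exact term without changing lower degrees.

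Write the deformed gauge transformation as

$$\delta_\lambda A=\partial\partial\lambda+R(A,\lambda)+O(A^2),$$

with $R$ bilinear. Closure of the gauge algebra at lowest order reads

$$R(\partial\partial\lambda',\lambda)-R(\partial\partial\lambda,\lambda')=\partial\partial\chi(\lambda',\lambda), \tag{2}$$

where $\chi$ is the leading bracket of gauge parameters. If $\lambda$ is an affine function of $x$, then $\partial\partial\lambda=0$, and we write $R_\lambda A=R(A,\lambda)$. Three facts follow.

**(a)** $R_\lambda$ is a symmetry of $S_0$, that is, $\int E\cdot R_\lambda A=0$. This is gauge invariance at order $A^2$.

**(b)** If $\lambda,\lambda'$ are affine and $\chi(\lambda',\lambda)=0$, then $R_\lambda$ and $R_{\lambda'}$ commute on free solutions modulo pure gauge. This is closure at order $A$, since the contributions of the $O(A^2)$ terms contain $\partial\partial\lambda$ or $\partial\partial\lambda'$.

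**(c)** Equivalences preserve the action of $R_\lambda$ on solutions modulo pure gauge, and the values of $\chi$ on affine parameters. Indeed, they change $R$ only by terms that contain $\partial\partial\lambda$, are pure gauge, or vanish on shell. They change $\chi$ only by terms containing second derivatives of a parameter.

### 2.2 The acyclicity lemma

The lemma of Peskine and Szpiro [14, Lemme 1.8] concerns a finite complex $\cdots\to X_1\to X_0$ of finitely generated modules over a Noetherian local ring. Suppose that, for all $k\ge1$, $\operatorname{depth}X_k\ge k$ and $H_k(X)$ has finite length. Then $H_k(X)=0$ for all $k\ge1$.

We apply it to polynomial rings localised at a prime $\mathfrak p$. There the Auslander–Buchsbaum formula says that depth equals the height of $\mathfrak p$ minus projective dimension.

## 3 Motivation and idea

### 3.1 A review of the covariant fracton model

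The field strength and the contractions that we need are

$$F_{\mu\nu\rho}=\partial_\mu A_{\nu\rho}-\partial_\nu A_{\mu\rho},\qquad V_\mu=F_{\nu\mu}{}^{\nu},\qquad W_{\mu\nu}=\partial^\rho F_{\rho\mu\nu},\qquad\theta=\partial\cdot V .$$

We also write $(D\zeta)_{\mu\nu}=\partial_{(\mu}\zeta_{\nu)}$ and $(M\zeta)_\mu=\partial^\nu(\partial_\nu\zeta_\mu-\partial_\mu\zeta_\nu)$. The Fierz–Pauli operator is $G_{\mu\nu}(A)=W_{\mu\nu}-\partial_\nu V_\mu+\eta_{\mu\nu}\theta$. Up to normalisation, the free action is [3, 4, 7]

$$S_0=\frac12\int\big(A\cdot G(A)+\alpha\,V\cdot V\big), \tag{3}$$

with colour indices contracted by a constant nondegenerate metric. Set

$$\beta=\alpha+2,\qquad\Delta=(d-1)\alpha+d-2 .$$

Then

$$E_{\mu\nu}=W_{\mu\nu}-\tfrac\beta2\partial_\nu V_\mu-\tfrac\alpha2\partial_\mu V_\nu+(1+\alpha)\eta_{\mu\nu}\theta, \tag{4}$$

and

$$\operatorname{tr}E=\Delta\theta,\qquad\partial^\nu E_{\mu\nu}=-\tfrac\alpha2(MV)_\mu,\qquad V(D\zeta)=\tfrac12M\zeta. \tag{5}$$

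We assume throughout that $\alpha\Delta\ne0$, since otherwise (3) has a larger gauge symmetry. The linearised equation of [5] is the case $\alpha=-1$.

On shell, $\theta=0$ and $\Box V=0$. For a plane wave with $p^2\ne0$ this gives $V=0$, and then (4) gives $A_{\mu\nu}\propto p_\mu p_\nu$. Thus the symbol of $E$ has only pure-gauge kernel off the light cone.

There are solutions with $V\neq0$. Write the metric as $2\,dx^+dx^-+(dx^1)^2+(dx^2)^2+\cdots$. For any colour-valued function $\psi(x^-)$, take the only nonzero components to be

$$A_{1-}=\tfrac\beta4x^+\psi',\qquad A_{1+}=\big(1-\tfrac\beta4\big)\psi. \tag{6}$$

This solves $E=0$ and has $V=\psi'\,dx^1$.

### 3.2 Deforming the gauge symmetry: the idea

The construction of [5] treats the flat exterior derivative $d^\nabla$ as a derivation of the Frölicher–Nijenhuis bracket. However, for vector fields $X,Y$,

$$\big(d^\nabla[X,Y]-[d^\nabla X,Y]-[X,d^\nabla Y]\big)^\mu{}_\nu=\partial_\rho X^\mu\partial_\nu Y^\rho-\partial_\rho Y^\mu\partial_\nu X^\rho ,$$

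which need not vanish even for gradients. Transforming the metric as well does not restore covariance. The curvature $F_A=d^\nabla A+\frac12[A,A]$ then varies by $-\mathcal L_\epsilon F_A+[A,d^\nabla\epsilon]$. We therefore take a different route.

By (5), the gauge-invariant vector $V$ obeys Maxwell's equations. Its Maxwell stress tensor is therefore gauge invariant and conserved, and can source $A$. Moreover, (5) shows that the Maxwell equation is the *divergence* of the field equation. The required correction to (1) is thus of the form $D\zeta$, which leaves the Fierz–Pauli term invariant. If $V$ is replaced by an auxiliary field, the Noether procedure reduces to an algebraic equation for $\zeta$.

## 4 Covariant interacting fractonic gauge theories

### 4.1 Abelian theory

Let $g$ be a Ricci-flat metric. In this subsection derivatives are covariant, and $G(A)$ is $-2$ times the linearised Einstein tensor. Introduce auxiliary one-forms $B^a$, and set

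$$f^a=dB^a,\qquad T^{bc}_{\mu\nu}=f^{(b}{}_{\mu\rho}\,f^{c)}{}_\nu{}^{\rho}-\tfrac14g_{\mu\nu}f^b_{\rho\sigma}f^{c\,\rho\sigma}.$$

**Theorem 1.** *For any constants $\kappa_{abc}=\kappa_{acb}$, the action*

$$S_\kappa=\int\!\sqrt{|g|}\,\Big(\tfrac12A\cdot G(A)+B\cdot V-\tfrac1{2\alpha}B\cdot B+\tfrac12\kappa_{abc}A^{a\,\mu\nu}T^{bc}_{\mu\nu}\Big) \tag{7}$$

*is invariant under*

$$\delta_\lambda A^a_{\mu\nu}=\nabla_{(\mu}\zeta^a_{\nu)},\qquad\delta_\lambda B^a=0,\qquad\text{where}\quad\zeta_{b\mu}+\kappa_{abc}f^c_{\mu\nu}\zeta^{a\nu}=\nabla_\mu\lambda_b. \tag{8}$$

*These transformations commute off shell. On Minkowski space, eliminating $B$ gives a deformation $\Sigma^\kappa$ of (3), and different values of $\kappa$ give inequivalent deformations.*

*Proof.* On a Ricci-flat background, $G$ is self-adjoint, $G(D\zeta)=0$ and $V(D\zeta)=\frac12M\zeta$. Put $j^a=MB^a$. The Bianchi identity for $f$ gives $\nabla^\mu T^{bc}_{\mu\nu}=f^{(b}{}_{\nu\rho}\,j^{c)\rho}$. For arbitrary $\zeta$, integration by parts then yields

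$$\delta S_\kappa=\frac12\int\!\sqrt{|g|}\;j^{b\mu}\big(\zeta_{b\mu}+\kappa_{abc}f^c_{\mu\nu}\zeta^{a\nu}\big).$$

By (8) the bracket is a gradient, and $\nabla\cdot j=0$ identically. Hence $\delta_\lambda S_\kappa=0$. The transformations commute because $\zeta$ depends only on $\lambda$ and the invariant field $B$.

The equation for $B$ has a unique local power-series solution $B=\alpha V+O(A^2)$. Eliminating an auxiliary field preserves the master equation [15], and the quadratic action that results is (3).

Now take $\lambda^a=\epsilon^a\,e\cdot x$ with constant $\epsilon^a$ and $e^\mu$, and write $\partial_e=e\cdot\partial$. Expanding (8) gives

$$(R_\lambda A)_b=\alpha\,\epsilon^a\kappa_{abc}\big(\partial_eDV^c-\partial\partial(e\cdot V^c)\big). \tag{9}$$

On the solution (6), with $\partial_e=\partial_-$, the field strength of $\partial_eDV$ is a nonzero multiple of $\psi''''$. By fact (c), $\kappa$ is therefore an invariant of the deformation. ∎

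For a single field, the gauge parameter is simply $\zeta=(g+\kappa f)^{-1}d\lambda$. The matrix $L$ acting on $\zeta$ in (8) is invertible for weak fields. For arbitrary fields, set $\Omega=\det L$ and $\lambda=\Omega^2\mu$. Then $\zeta=\operatorname{adj}(L)(\Omega\,d\mu+2\mu\,d\Omega)$ is a polynomial solution of (8).

For one field in flat space, the equation for $A$ is

$$G(A)-DB+\eta\,\partial\cdot B+J=0,\qquad J=\tfrac\kappa2T .$$

Its divergence is $(1-\kappa f)j=0$. Where this matrix is invertible, $B$ is a free Maxwell field, and the remaining equations are linear in $A$.

The tensor $J$ is a fracton current, with $\partial_\mu\partial_\nu J^{\mu\nu}=0$. Its dipole current $x^\rho\partial_\nu J^{\mu\nu}-J^{\mu\rho}$ equals $-\frac\kappa2T^{\mu\rho}$ on shell. So the gauge field itself carries dipole moment, proportional to the momentum of $B$.

### 4.2 Non-Abelian theory

We return to flat space. Let $A$ and $\lambda$ take values in a Lie algebra $\mathfrak g$ with an invariant metric $\langle-,-\rangle$. Define

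$$Y_\mu=[F_{\nu\mu\rho},A^{\nu\rho}]+\partial^\nu[A_{\mu\rho},A_\nu{}^\rho],\qquad S_{\mathfrak g}=S_0-\frac\alpha2\int\langle V^\mu,Y_\mu\rangle, \tag{10}$$

$$\delta_\lambda A_{\mu\nu}=\partial_\mu\partial_\nu\lambda+\partial_{(\mu}\Big([A_{\nu)\rho},\partial^\rho\lambda]-\tfrac\beta2[V_{\nu)},\lambda]\Big)+\tfrac\alpha2[V_{(\mu},\partial_{\nu)}\lambda]. \tag{11}$$

**Theorem 2.** *For every metric Lie algebra, $\delta_\lambda S_{\mathfrak g}=O(A^3)$. If $[\mathfrak g,\mathfrak g]$ is central, then $\delta_\lambda S_{\mathfrak g}=0$ exactly, and the transformations close off shell:*

$$[\delta_{\lambda'},\delta_\lambda]=\delta_\chi,\qquad\chi=[\partial_\rho\lambda',\partial^\rho\lambda]. \tag{12}$$

*No equivalence removes this bracket.*

*Proof.* Write $(X,X',X'')=\langle X,[X',X'']\rangle$, which is totally antisymmetric. Let $\delta^0_\lambda$ denote (1), and let $R$ be the rest of (11). For $\xi_\mu=[A_{\mu\rho},\partial^\rho\lambda]$, differentiation gives

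$$(M\xi)_\mu=[W_{\mu\rho},\partial^\rho\lambda]+\delta^0_\lambda Y_\mu .$$

Using (5), we obtain

$$\int\langle E,R\rangle=\frac\alpha2\int\Big(\langle V^\mu,\delta_\lambda^0Y_\mu\rangle+(V^\mu,W_{\mu\rho}-E_{\mu\rho},\partial^\rho\lambda)-\tfrac\beta2\big((MV)^\mu,V_\mu,\lambda\big)\Big).$$

Set

$$I=\int\Big((V^\mu,\partial_\rho V_\mu,\partial^\rho\lambda)-(V^\mu,\theta,\partial_\mu\lambda)\Big).$$

Integration by parts and antisymmetry give

$$\int\big((MV)^\mu,V_\mu,\lambda\big)=I,\qquad\int(V^\mu,\partial_\mu V_\rho,\partial^\rho\lambda)=\int(V^\mu,\theta,\partial_\mu\lambda).$$

The second identity and (4) show that $\int(V^\mu,W_{\mu\rho}-E_{\mu\rho},\partial^\rho\lambda)=\frac\beta2I$. The last two terms in $\int\langle E,R\rangle$ therefore cancel. The first cancels the variation of the cubic term in (10) under $\delta^0_\lambda$. This proves the first claim.

If $[\mathfrak g,\mathfrak g]$ is central, then $R$ is central. Central components drop out of the cubic term and out of $R$, so the invariance is exact. For the same reason, the commutator equals

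$$R(\partial\partial\lambda',\lambda)-R(\partial\partial\lambda,\lambda')=\partial\partial\chi ,$$

and $R(A,\chi)=0$. This is (12). For non-Abelian $\mathfrak g$, the bracket is nonzero on affine parameters, so fact (c) gives the last claim. ∎

An example is the six-dimensional algebra $[P_i,P_j]=\varepsilon_{ijk}Z^k$, with $Z^k$ central and the only nonzero pairings $\langle P_i,Z^j\rangle=\delta_i^j$. Truncating a Noether procedure by means of an indefinite colour metric is the device used in [11] for an Abelian algebra.

## 5 Uniqueness

Call a functional of $A$ alone *invariant* if it is invariant under (1).

**Theorem 3.** *Let $d\ge4$ and $\alpha\Delta\ne0$, and let the colour metric be positive definite. If $d=4$, consider only parity-invariant deformations.*

1. *Every deformation is equivalent to one with $\Sigma_3=\Sigma_3^\kappa+U_3$, where $U_3$ is invariant and $\kappa$ is unique.*
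2. *If two deformations agree below degree $n\ge4$, then up to equivalence they differ in degree $n$ by an invariant functional.*
3. *If $\kappa=0$, the deformation is equivalent to $\Sigma_2$ plus invariant functionals. Its gauge transformation is then (1) to all orders.*

Theorem 1 realises every $\kappa$, and Theorem 2 shows that positivity cannot be dropped. In particular, for a compact non-Abelian $\mathfrak g$, the vertex (10) has no completion. For $\kappa\ne0$ we do not determine which further invariant terms can be added consistently.

### 5.1 Vertices of degree four and higher

We first show that higher vertices cannot introduce new deformations of the gauge symmetry. Analogous statements for massless higher spins were obtained by other methods in [16].

Let $\mathcal P=\mathbb C[p_\mu]$ act on linear expressions by differentiation. Let $\mathcal A,\mathcal A^*,\mathcal C,\mathcal C^*$ be the free modules generated by $A,A^*,C,C^*$.

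Modulo derivatives of $F$, every derivative of $A$ equals its total symmetrisation. The differential $\gamma$ maps these symmetrisations bijectively onto the derivatives of $C$ of order at least two (cf. [17]). So there is an exact sequence

$$0\to\mathcal F\to\mathcal A\xrightarrow{\gamma}\mathcal C\to\mathcal Z\to0 ,$$

where $\mathcal F$ is generated by $F$, and $\mathcal Z$ is spanned by $C$ and $\partial_\mu C$. By Hilbert's syzygy theorem, $\mathcal F$ has projective dimension at most $d-2$. Away from $p=0$ it is locally a free direct summand of $\mathcal A$.

Consider the complex

$$\mathcal I=\big(\mathcal C^*\xrightarrow{\delta}\mathcal A^*\xrightarrow{\delta}\mathcal F\big)$$

in degrees $2,1,0$. By Section 3.1 and a count of ranks, it is locally split exact where $p^2\neq0$.

Local functionals of degree $m$ are graded-symmetric $m$-fold tensors modulo the total momentum $P=p_1+\dots+p_m$. Projection onto symmetric or Lorentz-invariant parts is exact, so we leave it implicit. Put $\bar X=\mathcal I^{\otimes m}/(P)$. Let $X$ be the same complex with its degree-zero term replaced by $\mathcal A^{\otimes m}/(P)$. Both are complexes over $\mathcal Q=\mathbb C[p_1,\dots,p_m]/(P)$.

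**Lemma 4.** *If $m\ge3$, then $H_k(X)=0$ for $k\ge1$. If $m=2$, then $H_k(X)=0$ for $k\ge2$.*

*Proof.* Let $m\geq3$ and suppose that the claim fails. Localise at a prime $\mathfrak p$ that is minimal in the support of the homology in positive degrees. That homology then has finite length. By Section 2.2, it suffices to find a complex with the same positive homology whose $k$th term has depth at least $k$.

Any $m-1$ of the momenta are independent coordinates on $\mathcal Q$. Hence a product of free modules with $i\le m-1$ copies of $\mathcal F$ has projective dimension at most $i(d-2)$.

Suppose first that $\mathfrak p$ is the origin. A summand of $X_k$ with $a\ge1$ antifield factors has $k\le2a$. Its depth is at least

$$d(m-1)-(d-2)(m-a)=2a+(d-4)(a-1)+2(m-2)\ge k .$$

Otherwise, $z$ of the momenta vanish modulo $\mathfrak p$, and the other $c=m-z\ge2$ do not. In one of these $c$ slots, $\mathcal F$ is a free summand of $\mathcal A$. Using that slot to eliminate $P$ shows that $\bar X_0\to X_0$ is injective, so we may work with $\bar X$.

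If some $p_i^2\notin\mathfrak p$, then $\bar X$ is contractible. If not, then in each of the $c$ slots the map $\mathcal C^*\to\mathcal A^*$ is split injective. These factors can be replaced by two-term free complexes.

The $c$ conditions $p_i^2=0$ have codimension $c-\varepsilon$, where $\varepsilon=1$ for $c=2$ and $\varepsilon=0$ for $c\ge3$. Indeed, the first $c-1$ conditions define an irreducible product of cones. The square of the sum of those momenta vanishes identically on it only when $c=2$.

A summand with $a$ antifield factors among the $z$ remaining slots has $k\le2a+c$. Its depth is at least

$$dz+c-\varepsilon-(d-2)(z-a)=2a+c+(d-4)a+2z-\varepsilon .$$

This is at least $k$, because $\varepsilon=1$ implies $z=m-2\ge1$. This proves the first statement.

For $m=2$, the same estimates give depth at least $k-1$. Apply the argument after deleting the degree-zero term and shifting degrees by one. ∎

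**Proposition 5.** *Every $s$-cocycle $\omega$ of ghost number zero and degree $n\ge4$ is cohomologous to an invariant functional.*

*Proof.* Expand $\omega=\omega_0+\dots+\omega_k$ in antifield number. The top term contains $k$ ghosts and $m=n-k$ other factors, and satisfies $\gamma\omega_k=0$.

In a term containing an antifield, we can eliminate $P$ by integrating all derivatives off that antifield. The Künneth formula therefore computes the $\gamma$-cohomology in positive antifield number. It is $(\mathcal I^{\otimes m}\otimes\mathcal Z^{\otimes k})/(P)$, where $P$ now includes the ghost momenta. Filtering by the number of derivatives on the ghosts gives a finite filtration whose quotients are copies of $X_{\ge1}$.

Let $k\ge2$. The equation $\delta\omega_k+\gamma\omega_{k-1}=0$ makes $\omega_k$ a cycle in this complex. If $m\ge2$, it is a boundary by Lemma 4. If $m=1$, then $k\ge3$ and $X_k=0$. In either case we can remove $\omega_k$ by an $s$-exact term.

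We are left with $k=1$ and, modulo $\gamma$-exact terms,

$$\omega_1=\int\big(\rho_cC^c+\rho_c^\mu\,\partial_\mu C^c\big), \tag{13}$$

with gauge-invariant coefficients of degree $m\ge3$.

Substituting a constant for $C$ in $\delta\omega_1+\gamma\omega_0=0$ shows that $\rho_c$ is a cycle of $X$. By Lemma 4, $\rho_c=\delta\tau_c+\partial_\mu\tau_c^\mu$ with gauge-invariant $\tau$'s. Subtracting $s\int\tau_cC^c$ removes $\rho_c$ and modifies $\rho^\mu_c$.

Substituting $x^\mu$ for $C$ now shows that $\rho^\mu_c$ is a cycle, and we remove it in the same way. The remainder contains $\partial\partial C$ and is $\gamma$-exact. Thus we reach $\omega=\omega_0$ with $\gamma\omega_0=0$. ∎

### 5.2 Cubic vertices

The equation $s\Sigma_3=0$ splits according to the number of derivatives, and so does fact (b). No Levi-Civita tensor occurs in the normal forms below. For $d=4$ this is our assumption. For $d\ge5$ it holds because only four vectors are available: two polarisations, one momentum and $\partial\lambda$. In particular, the number of derivatives is even.

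Modulo $\gamma$-exact terms, $\chi$ contains at most first derivatives. As in [11], this leaves

$$\chi^a=\bar h^a{}_{bc}\lambda'^b\lambda^c+h^a{}_{bc}\,\partial\lambda'^b\cdot\partial\lambda^c ,$$

with $\bar h$ and $h$ antisymmetric in $b,c$. For affine parameters the left side of (2) vanishes, which forces $\bar h=0$.

A particular solution of (2) is $h^a{}_{bc}\,\partial_{(\mu}(A^b_{\nu)\rho}\partial^\rho\lambda^c)$. The rest of $R$ is $\gamma$-closed, so it can be put in the form (13), with coefficients linear in $F$ and its derivatives.

Take $\lambda^c=\epsilon^c\ell$ with $\ell=\ell_0+e\cdot x$. All coefficients then become $N\times N$ matrices depending linearly on $\epsilon$. In particular, $h$ denotes the matrix $h^a{}_{bc}\epsilon^c$.

**Two derivatives.** The possible coefficients of $\ell$ are $DV$, $E$ and $\eta\operatorname{tr}E$. Those involving $e$ are $e_{(\mu}V_{\nu)}$, $\eta\,(e\cdot V)$ and

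$$e^\rho F_{\rho(\mu\nu)}=\big(\partial_eA-D(Ae)\big)_{\mu\nu}.$$

Hence

$$R_\lambda A=t\,\partial_eA+r\,D(Ae)+u\,D(\ell V)+v\,e_{(\mu}V_{\nu)}+w\,\eta\,(e\cdot V)+\ell\,(z_1E+z_2\,\eta\operatorname{tr}E), \tag{14}$$

where $t+r=h$.

For constant $\ell$, fact (a) reads

$$\int\big(\tfrac\alpha2MV\cdot uV+E\cdot z_1E+\operatorname{tr}E\;z_2\operatorname{tr}E\big)=0 .$$

Evaluate this off shell on transverse traceless fields, then on $D\zeta$ with $\zeta$ transverse, then on pure traces. This shows in turn that $z_1$, $u$ and $z_2$ are antisymmetric. The $z_1,z_2$ terms are then $\delta$-exact, and we drop them.

For general $\ell$, use (4), (5) and $M(Ae)_\mu=W_{\mu\nu}e^\nu$. After integration by parts, fact (a) becomes

$$\begin{aligned}0=\int\Big(&E\cdot t\,\partial_eA+E_{\mu\nu}e^\nu\big(v+\tfrac\alpha2r^T\big)V^\mu+\tfrac\alpha2V^\mu\big(u+\tfrac\beta2r\big)\partial_eV_\mu\\&+\theta\big(\Delta w+\tfrac\alpha2u-\tfrac{\alpha^2}4r-\tfrac{\alpha(1+\alpha)}2r^T\big)(e\cdot V)\Big).\end{aligned}$$

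The four terms must vanish separately. Transverse traceless fields isolate the first, and their cross terms with other fields isolate the second. Fields with $\theta=0$ then isolate the third. With $q=(3\alpha+2)/(8\Delta)$, we obtain

$$t=t^T,\qquad v=-\tfrac\alpha2r^T,\qquad u=-\tfrac\beta4(r-r^T),\qquad w=\alpha q\,(r+r^T). \tag{15}$$

**Four or more derivatives.** We first note that a translation-invariant, gauge-invariant symmetry of the form $\mathcal OE+\partial\partial\varphi(A)$ is a boundary in $X$. Here $\mathcal O$ and $\varphi$ are linear differential operators.

To see this, write $E=KA$ and split $\mathcal O=\mathcal O_++\mathcal O_-$ into self-adjoint and skew-adjoint parts. The symmetry condition gives $K\mathcal O_+K=0$. By Section 3.1, the symbol of $\mathcal O_+K$ is then $p_\mu p_\nu$ times a rational row vector. That vector is polynomial, because the $p_\mu p_\nu$ have no common factor. So the symmetry equals $\mathcal O_-E+\partial\partial\tilde\varphi(A)$ with $\tilde\varphi$ gauge invariant. Its contraction with $A^*$ is $\delta$ of a combination of $A^*\cdot\mathcal O_-A^*$ and $C^*\tilde\varphi$, modulo a total derivative.

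Now combine (4) and (5) with the identities

$$\partial^\rho F_{\mu\nu\rho}=2\partial_{[\mu}V_{\nu]},\qquad\Box F_{\mu\nu\rho}=2\partial_{[\mu}W_{\nu]\rho}.$$

Modulo $E$, every contraction of a derivative of $F$ reduces to derivatives of $V$, while $\theta$ and $\Box V$ reduce to zero.

The coefficient of $\ell$ has at least four derivatives, so it is of the form $\mathcal OE$. We remove it as in the proof of Proposition 5. What remains is

$$R_\lambda A=y\,\partial_eDV+\mathcal OE+\partial\partial\varphi(A). \tag{16}$$

Fact (a) now gives

$$\int\big(\tfrac\alpha2MV\cdot y\,\partial_eV+E\cdot\mathcal OE\big)=0 .$$

Take a plane wave with $p_1=0$ and $p^2\ne0$ for which the only nonzero amplitude of $E$ is a constant $E_{12}=\psi\in\mathbb C^N$. Such a wave exists because $p^\mu p^\nu E_{\mu\nu}=0$. By (5), the first term is proportional to

$$(e\cdot p)\,p_2^2\;\bar\psi(y-y^T)\psi\,/\,p^2 ,$$

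whereas the second is polynomial in $p$. Hence $y=y^T$.

### 5.3 The quartic obstruction

We now show that (14) must vanish. Choose $\lambda$ and $\lambda'$ with the same colour vector $\epsilon$, so that $\chi=0$. The part of fact (b) with the fewest derivatives says that the operators (14) commute on solutions modulo pure gauge. We write $\simeq$ for equality modulo pure gauge.

On solutions, (4) and (5) give

$$\begin{aligned}V(D(Ae))&=\tfrac\beta4\partial_eV+\tfrac\alpha4\partial(e\cdot V),&V(D(\ell V))&=\partial_eV-\tfrac12\partial(e\cdot V),\\V(e_{(\mu}V_{\nu)})&=\tfrac12\partial_eV-\partial(e\cdot V),&V(\eta\varphi)&=(1-d)\,\partial\varphi .\end{aligned}$$

With (15), these combine to

$$V(R_\lambda A)=\big(t+\tfrac12r^T\big)\partial_eV+\sigma\,\partial(e\cdot V),\qquad\sigma=(d-2)q\,(r+r^T)-\tfrac12r^T. \tag{17}$$

**Solutions with $V=0$.** These are preserved by (17). Since $(D\xi)e=\frac12\partial_e\xi+\frac12\partial(e\cdot\xi)$, we find

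$$[R_\lambda,R_{\lambda'}]A\simeq\big(tr-rt+\tfrac12r^2\big)\big(\partial_eD(Ae')-\partial_{e'}D(Ae)\big).$$

Take the wave $A_{12}=\psi(x^-)$, with $\partial_e=\partial_-$ and $\partial_{e'}=\partial_1$. The last factor has nonzero field strength, so

$$[r,t]=\tfrac12r^2 .$$

It follows that $\operatorname{tr}r^{n+2}=2\operatorname{tr}(r^n[r,t])=0$ for all $n\ge0$, so $r$ is nilpotent. Also $[r^n,t]=\frac n2r^{n+1}$, so a power of $\operatorname{ad}t$ annihilates $r$. Since $t$ is symmetric and the colour metric is positive, $\operatorname{ad}t$ is diagonalisable. Therefore $[r,t]=0$, and

$$r^2=0. \tag{18}$$

**The solution (6).** Take $\ell=x^1$ and $\ell'=x^2$. Write $\phi=\psi'$ and $\Pi_{\mu\nu}=e'_{(\mu}\partial_{\nu)}\phi$. The field strength of $\Pi$ is nonzero when $\phi''\ne0$.

By (14) and (17),

$$R_{\lambda'}A=u\,D(x^2\phi\,e)+v\,\phi\,e'_{(\mu}e_{\nu)},\qquad V(R_{\lambda'}A)=0 .$$

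This is independent of $x^1$, so only the $r$ term of $R_\lambda$ acts on it. We obtain

$$R_\lambda R_{\lambda'}A\simeq\tfrac12\,rv\,\Pi .$$

In the other order, $R_\lambda A$ is independent of $x^2$ and satisfies

$$(R_\lambda A)e'=w\phi\,e',\qquad V(R_\lambda A)=\sigma\,\partial\phi .$$

Using $D(x^2\partial\phi)\simeq-\Pi$, we obtain

$$R_{\lambda'}R_\lambda A\simeq\big(rw+(v-u)\sigma\big)\Pi .$$

Equate the two orders and insert (15), (17) and (18). The result is

$$c_1\,rr^T+c_2\,r^Tr=0,$$

where

$$c_1=\alpha q+\tfrac\beta4\big((d-2)q-\tfrac12\big)+\tfrac\alpha4,\qquad c_2=-2\Delta(d-2)q^2 .$$

These constants cannot both vanish. If $c_2=0$, then $q=0$, so $\alpha=-\frac23$ and $c_1=-\frac13$.

Multiplying by $r$ on the right and on the left gives $c_1rr^Tr=0$ and $c_2rr^Tr=0$. Hence $(r^Tr)^2=0$, and positivity gives $r=0$.

By (15), $u=v=w=0$, and $h=t$ is a symmetric matrix for every $\epsilon$. So $h_{abc}$ is symmetric in its first two indices and antisymmetric in its last two, which forces it to vanish. The two-derivative deformation is therefore absent.

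### 5.4 Proof of Theorem 3

Only (16) remains, with $y$ symmetric and linear in $\epsilon$. Define $\kappa$ by $y_{bc}=\alpha\,\epsilon^a\kappa_{abc}$.

By (9), the cocycle $\Sigma_3-\Sigma_3^\kappa$ has $\chi=0$, and its $R_\lambda$ has the form $\mathcal OE+\partial\partial\varphi(A)$. By Section 5.2 this is a boundary in $X$, so it can be removed as in Proposition 5. What is left is an invariant functional $U_3$. The uniqueness of $\kappa$ follows from (9) and fact (c), as in Theorem 1. This proves part 1.

If two deformations agree below degree $n$, the master equation shows that their difference in degree $n$ is $s$-closed. Proposition 5 gives part 2.

Finally, $\Sigma_2+U_3+\dots+U_{n-1}$ solves the master equation whenever the $U_i$ are invariant. When $\kappa=0$, applying part 2 inductively gives part 3. ∎
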